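\documentclass[11pt, letterpaper, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Gs}{\Gamma_s}
\newcommand{\Gc}{\Gamma_c}
\newcommand{\Gr}{\Gamma_{\mathrm{red}}}
\newcommand{\tr}{\theta_{\mathrm{red}}}
\newcommand{\bL}{\bar{L}}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{On the reduction of prequantization spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A prequantizable Dirac manifold $P$ has two prequantization spaces: a Jacobi-Dirac circle bundle $Q$ over $P$, and a circle extension of the presymplectic groupoid of $P$. A theorem of Zambon and Zhu obtains the second from the groupoid of $Q$ by an $S^1$ reduction and a discrete quotient. We correct this theorem and give a short proof, in which the flows of two invariant vector fields replace path spaces. The correction is needed because the reduced groupoid can fail to be source simply connected, already for open subsets of $\RR^3$. The original statement holds when a certain vector field on $P$ is complete. In general it holds after passing to the source simply connected cover.
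\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

Following Kostant \cite{kost} and Souriau \cite{So}, one prequantizes an integral symplectic manifold by choosing a circle bundle with a connection whose curvature is the symplectic form. For a Poisson or Dirac manifold $(P,L)$ the circle bundle can be placed over either of two bases:
\begin{itemize}
\item Over $P$ itself. The total space $Q$ then carries a Jacobi-Dirac structure $\bL$ (see \cite{cmdl} for Poisson and \cite{WZ} for Dirac manifolds).
\item Over the presymplectic groupoid $\Gs(P)$. The total space is then a groupoid with a multiplicative connection \cite{wx, cz, Cr}.
\end{itemize}

The main theorem of Zambon and Zhu \cite[Thms.~4.2, 4.9 and 4.11(4),(5)]{ZZ} links the two. Let $\Gc(Q)$ and $\Gc(P)$ be the source simply connected precontact groupoids of $Q$ and $P$. The theorem asserts that the circle acts on $\Gc(Q)$ with a moment map $J$, that $J^{-1}(0)$ is a source simply connected subgroupoid, that $J^{-1}(0)/S^1\cong\Gc(P)$, and that $\Gc(P)/\ZZ$ is the prequantization of $\Gs(P)$. Its proof uses infinite dimensional spaces of Lie algebroid paths, a formula for the precontact form on these spaces, and period groups.

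Our aim is an elementary proof. We cannot prove the theorem exactly as stated in \cite{ZZ}, because \emph{in that generality it is false}: the source fibers of $J^{-1}(0)$ can be disconnected, or connected but not simply connected (Examples \ref{line} and \ref{point}). What we prove, in Thm.~\ref{red} and Thm.~\ref{preq}, is the following.
\begin{itemize}
\item Under the hypotheses of \cite{ZZ} all the assertions hold, except that $J^{-1}(0)$ need not be source simply connected. Accordingly $\Gc(P)$ is the source simply connected cover of the reduction.
\item If a vector field entering the construction of $\bL$ is complete, the theorem holds as originally stated. This is automatic when $P$ is compact or presymplectic, and it covers the examples in \cite[Sect.~4]{ZZ}.
\end{itemize}

The proof treats Poisson and Dirac manifolds together, and rests on three observations. The circle action on $\Gc(Q)$ is conjugation by the Reeb flow, which gives $J$ at once. A second left invariant vector field, when complete, splits $\Gc(Q)$ as $J^{-1}(0)\times\RR$. Finally, the circle bundle over $\Gs(P)$ is a pullback of the gauge groupoid of $Q$.

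The closest later work is that of Fernandes, Ortega and Ratiu \cite{FOR} on Poisson actions and of Bursztyn and Cabrera \cite{BC} on Dirac actions. The first shows with path spaces that, for general actions, reduction need not commute with integration, and identifies the obstruction. Our examples show that this happens for prequantization spaces too. The second avoids path spaces and also considers the source simply connected cover of the zero level, but does not decide when that cover is trivial. Our descent to the quotient (Step 3 of Thm.~\ref{red}) is the usual one, found in \cite{ZZ, FOR, BC}. The formula for $J$ is due to Zambon and Zhu. The invariance of the Reeb field of a contact groupoid is classical \cite{KS, IM}, and the use of the gauge groupoid extends the symplectic case discussed by Crainic \cite{Cr}. For Poisson manifolds Thm.~\ref{preq} goes back to \cite{cz} and \cite{bcz}.

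In Section \ref{setup} we recall the objects involved and state the results we quote. In Section \ref{main} we prove the two theorems and give the counterexamples. Appendix \ref{app} contains a short computation with invariant vector fields. No result of \cite{ZZ} is used.\\

\textbf{Notation:} We set $S^1=\RR/\ZZ$. The source, target and inversion of a groupoid are $\bs,\bt,\bi$, and $\gamma\delta$ is defined when $\bs(\gamma)=\bt(\delta)$. A ``fiber'' of a groupoid is a $\bt$-fiber, and ``s.s.c.'' means that the fibers (equivalently, the $\bs$-fibers) are connected and simply connected. Bases and fibers are Hausdorff, while spaces of arrows need not be. The Lie algebroid $\Lie(\Gamma)$ is $\ker\bt_*$ along the units, with anchor $\bs_*$, and $a^\ell$ is the left invariant vector field of a section $a$.

\section{The prequantization of $P$ and its groupoids}\label{setup}

In this section we describe $\bL$ by means of invariant sections, and recall how the groupoids of $P$ and $Q$ are defined.

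\subsection{The Jacobi-Dirac structure on $Q$}

\begin{defi}
A \emph{Dirac structure} on $P$ is a subbundle $L\subset TP\oplus T^*P$, maximal isotropic for the pairing $\xi_1(X_2)+\xi_2(X_1)$, whose sections are closed under
\begin{equation}\label{cour}
[X_1\oplus\xi_1,X_2\oplus\xi_2]=[X_1,X_2]\oplus(\cL_{X_1}\xi_2-i_{X_2}d\xi_1).
\end{equation}
A \emph{Jacobi-Dirac structure} on $M$ is a subbundle $N$ of $\cE^1(M)=(TM\times\RR)\oplus(T^*M\times\RR)$ such that the elements
\begin{equation}\label{homog}
(X+\varphi\,\partial_t)\oplus e^t(\xi+g\,dt),\qquad (X,\varphi)\oplus(\xi,g)\in N,
\end{equation}
form a Dirac structure on $M\times\RR$.
\end{defi}

Both are Lie algebroids with anchor $X$. The bracket of $N$ is computed from \eqref{cour} through \eqref{homog}, and agrees with the extended Courant bracket \cite[Sect.~2]{IW}.

A Dirac structure $L$ gives the Jacobi-Dirac structure
\[
L^c=\{(X,0)\oplus(\xi,g): X\oplus\xi\in L,\ g\in\RR\}.
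\]
We write its sections as $a=(b,g)$ with $b=X\oplus\xi$. Setting $\Upsilon(b_1,b_2)=\xi_1(X_2)$, its bracket is
\begin{equation}\label{lc}
[(b_1,g_1),(b_2,g_2)]=\big([b_1,b_2],\;X_1g_2-X_2g_1+\Upsilon(b_1,b_2)\big).
\end{equation}

One calls $(P,L)$ \emph{prequantizable} if there are a principal circle bundle $\pi:Q\to P$, a connection $\sigma$ with $d\sigma=\pi^*\Omega$, and a section $\beta$ of $L^*$ such that
\begin{equation}\label{cond}
\Omega(X_1,X_2)=\Upsilon(b_1,b_2)+d_L\beta(b_1,b_2),
\end{equation}
where $d_L$ is the Lie algebroid differential. Fix such data. Let $E$ be the generator of the circle action and $X^H$ the horizontal lift of $X$. For a section $a=(b,g)$ of $L^c$ put
\[
h(a)=X^H+(\beta(b)-g)E,\qquad \hat a=(h(a),0)\oplus(\pi^*\xi,g).
\]

\begin{thm}[{\cite[Thm.~4.1]{WZ}}]
There is a section $A\oplus\alpha$ of $TP\oplus T^*P$ with $\alpha(A)=0$ and $\beta(X\oplus\xi)=\xi(A)+\alpha(X)$ on $L$. The sections $\hat a$, together with
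\[
w=(-A^H,1)\oplus(\sigma-\pi^*\alpha,0),
\]
span a Jacobi-Dirac structure $\bL$ on $Q$, which does not depend on $A\oplus\alpha$.
\end{thm}

The pair $(Q,\bL)$ is a \emph{prequantization} of $(P,L)$. The sections $\hat a$ span the subbundle $\bL_0=\{\varphi=0\}$ of $\bL$. The circle acts on $\bL$ by the tangent and cotangent lifts, and $\hat a$ and $w$ are invariant.

We need two bracket relations. First, let $a_0=(0,-1)$, so that $\hat a_0=(E,0)\oplus(0,-1)$. Under \eqref{homog} this section becomes $E\oplus(-de^t)$, whose form part is closed. By \eqref{cour}, bracketing with it is the Lie derivative along $E$. Hence
\begin{equation}\label{central}
[\hat a_0,c]=0\quad\text{for every invariant section $c$ of $\bL$.}
\end{equation}
Second, $[X_1^H,X_2^H]=[X_1,X_2]^H-\Omega(X_1,X_2)E$, so \eqref{lc} and \eqref{cond} give
\begin{equation}\label{hom}
[h(a_1),h(a_2)]=h([a_1,a_2]).
\end{equation}

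\begin{defi}
The prequantization $(Q,\bL)$ is \emph{complete} if the vector field $X-A$ is complete for some section $X\oplus\xi$ of $L$.
\end{defi}

Two choices of $A\oplus\alpha$ differ by a section of $L$, so this notion does not depend on the choice. Completeness holds when $P$ is compact, when $L$ is the graph of a closed 2-form (take $X=A$), when $\beta=0$, and for the dual of a Lie algebra prequantized by means of the Euler vector field.

\subsection{Presymplectic and precontact groupoids}

We use two basic facts of Lie theory; see \cite[Sect.~3.6]{MK} and \cite[Sect.~6.3]{MM}.
\begin{itemize}
\item[(F1)] If the anchor of a section $a$ is a complete vector field, so is $a^\ell$.
\item[(F2)] An integrable Lie algebroid has an s.s.c.\ groupoid $\Gamma$, and every morphism $\Lie(\Gamma)\to\Lie(\Gamma')$ integrates to a unique morphism $\Gamma\to\Gamma'$. If the former is an isomorphism, the latter is a local diffeomorphism, which maps each fiber as a universal covering onto the component of the unit in the corresponding fiber of $\Gamma'$. We then call $\Gamma$ the \emph{s.s.c.\ cover} of $\Gamma'$.
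\end{itemize}

Let $\Gamma$ be a Lie groupoid over $M$ with multiplication $m$. Consider a function $f=e^{-r}$ and a 1-form $\theta$ on $\Gamma$ with
\begin{equation}\label{mult}
r(\gamma\delta)=r(\gamma)+r(\delta),\qquad m^*\theta=pr_2^*f\cdot pr_1^*\theta+pr_2^*\theta .
\end{equation}
Pulling back along $x\mapsto(1_x,1_x)$ and then along $\gamma\mapsto(\gamma^{-1},\gamma)$, we see that $\theta$ pulls back to zero on the units and that
\begin{equation}\label{inv}
\bi^*f=1/f,\qquad \bi^*\theta=-\theta/f .
\end{equation}

\begin{defi}
$(\Gamma,\theta,f)$ is a \emph{precontact groupoid} of the Jacobi-Dirac structure $N$ if the map
\[
\kappa(Y)=(\bs_*Y,\,dr(Y))\oplus(i_Yd\theta|_{TM},\,-\theta(Y))
\]
is a bijection from $\Lie(\Gamma)$ onto $N$.
\end{defi}

When $f=1$, the injectivity of $\kappa$ is the usual non-degeneracy condition. By Lemma \ref{left}, $\kappa$ is an isomorphism of Lie algebroids and $\bs$ is a forward Jacobi-Dirac map. Identifying $\Lie(\Gamma)$ with $N$, the same lemma gives for every section $a=(X,\varphi)\oplus(\xi,g)$
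\begin{equation}\label{star}
\bs_*a^\ell=X,\qquad dr(a^\ell)=\varphi,\qquad \theta(a^\ell)=-g,\qquad i_{a^\ell}d\theta=\bs^*\xi-\varphi\,\theta,
\end{equation}
where functions on $M$ are pulled back by $\bs$.

The groupoids in the theorem of Zambon and Zhu are defined by the following integration result, which we state in our conventions.

\begin{thm}[{\cite{bcwz}; \cite[Sect.~4]{IW}, \cite[Sect.~10]{Vi}}]\label{int}
The s.s.c.\ groupoid of an integrable Dirac structure carries a unique closed multiplicative 2-form $\omega$ with $i_{b^\ell}\omega=\bs^*\xi$ for all sections $b=X\oplus\xi$. The s.s.c.\ groupoid of an integrable Jacobi-Dirac structure carries a unique pair $(\theta,f)$ satisfying \eqref{mult} for which $\kappa$ is the identity.
\end{thm}

From $L$, $L^c$ and $\bL$, when they are integrable, we obtain in this way $(\Gs(P),\omega)$, $(\Gc(P),\theta_P,1)$ and $(\Gc(Q),\theta,f)$.

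\section{Reduction and prequantization of the groupoids}\label{main}

In Subsection \ref{sred} we pass from $\Gc(Q)$ to $\Gc(P)$, and in Subsection \ref{spreq} from $\Gc(P)$ to the circle bundle over $\Gs(P)$. The two arguments are independent of each other. We end with the counterexamples.

\subsection{Reducing the groupoid of $Q$}\label{sred}

The moment map of a circle action preserving $\theta$ is $J=\theta(v)$, where $v$ is the generator. The \emph{precontact reduction} is $J^{-1}(0)/S^1$, with the 1-form induced by $\theta$. As in \cite{ZZ}, we need $\bL$ to be integrable in order to speak of $\Gc(Q)$.

\begin{thm}\label{red}
Let $(Q,\bL)$ be a prequantization of a Dirac manifold $(P,L)$, with $\bL$ integrable. Then:
\begin{enumerate}
\item The circle action on $\bL$ integrates to an action on $\Gc(Q)$ by groupoid automorphisms preserving $\theta$ and $f$. Its moment map is $J=1-f$.
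\item $J^{-1}(0)$ is a Lie subgroupoid with Lie algebroid $\bL_0$.
\item The reduction $\Gr=J^{-1}(0)/S^1$ is a precontact groupoid of $L^c$. It acts on $Q$, and $J^{-1}(0)$ is isomorphic to the action groupoid $\Gr\ltimes Q$.
\item $\Gc(P)$ is the s.s.c.\ cover of $\Gr$, and the map $p:\Gc(P)\to\Gr$ preserves the 1-forms. It is an isomorphism if and only if $J^{-1}(0)$ is s.s.c.
\item If $(Q,\bL)$ is complete, then $J^{-1}(0)$ is s.s.c. Hence $\Gr\cong\Gc(P)$ as precontact groupoids, and $J^{-1}(0)\cong\Gc(P)\ltimes Q$.
\end{enumerate}
\end{thm}

\begin{proof}
We write $\Gamma=\Gc(Q)$ and $\Gamma_0=J^{-1}(0)$. Step $n$ proves item $(n)$.\\

\emph{Step 1: The action is a conjugation.}
Let $R=\hat a_0^{\,\ell}$ be the Reeb field. By \eqref{star},
\[
\bs_*R=E,\qquad R(f)=0,\qquad \theta(R)=1,\qquad i_Rd\theta=0 .
\]
So $R$ is complete by (F1), and its flow $\psi_u$ preserves $\theta$ and $f$. Left invariance gives $\psi_u(\gamma)=\gamma\,k_u(\bs\gamma)$, where $k_u(q)=\psi_u(1_q)$ has target $q$ and source $q\cdot u$. The flow $\psi'_u=\bi\psi_u\bi$ of $\bi_*R$ is then $\gamma\mapsto k_u(\bt\gamma)^{-1}\gamma$. It commutes with the flow of $R$, and by \eqref{inv} it also preserves $\theta$ and $f$. Therefore
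\[
C_u(\gamma)=\psi'_u\psi_u(\gamma)=k_u(\bt\gamma)^{-1}\,\gamma\,k_u(\bs\gamma)
\]
is a flow of groupoid automorphisms which preserves $\theta$ and $f$ and covers the action on $Q$.

If $c$ is an invariant section of $\bL$, then $c^\ell$ is preserved by $\psi_u$ because of \eqref{central}, and by $\psi'_u$ because it is left invariant. Such sections span $\bL$, so $C_u$ induces the given circle action on $\bL$. In particular $C_1=\mathrm{id}$, by the uniqueness in (F2). The generator is $R+\bi_*R$, and \eqref{inv} yields
\[
J=\theta(R)+\theta(\bi_*R)=1+\bi^*(-1/f)=1-f .
\]

\emph{Step 2: The zero level.}
By Step 1, $\Gamma_0=r^{-1}(0)$, which is a subgroupoid. The field $w^\ell$ is tangent to the fibers and $dr(w^\ell)=1$, so $(\bt,r):\Gamma\to Q\times\RR$ is a submersion. Thus $\Gamma_0$ is a hypersurface on which $\bt$ and $\bs=\bt\circ\bi$ are submersions, i.e.\ a Lie subgroupoid. By \eqref{star} its Lie algebroid is $\{\varphi=0\}=\bL_0$.\\

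\emph{Step 3: The quotient.}
The maps $\bs,\bt:\Gamma_0\to Q$ are equivariant submersions onto a principal bundle. Hence $\Gamma_0\to\Gr$ is a principal circle bundle, and each of $\bs,\bt$ identifies it with a pullback of $Q\to P$. Two composable classes have composable representatives, unique up to the diagonal action. So $\Gr$ is a Lie groupoid over $P$, and the projection maps fibers of $\Gamma_0$ diffeomorphically onto fibers of $\Gr$. Letting $[\gamma]$ send $\bs(\gamma)$ to $\bt(\gamma)$ defines an action on $Q$, and $\gamma\mapsto([\gamma],\bs\gamma)$ is an isomorphism $\Gamma_0\cong\Gr\ltimes Q$.

On $\Gamma_0$ the form $\theta$ is invariant and vanishes on the generator, so it descends to a form $\tr$. The latter is multiplicative because $f=1$ on $\Gamma_0$. For a section $a=(X,0)\oplus(\xi,g)$ of $L^c$, the field $\hat a^\ell$ is tangent to $\Gamma_0$ and $S^1$-invariant. It descends to a left invariant field $Y$ on $\Gr$, and \eqref{star} becomes
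\[
\bs_*Y=X,\qquad \tr(Y)=-g,\qquad i_Yd\tr=\bs^*\xi .
\]
Thus $\kappa(Y)=a$ along the units. Since $\Lie(\Gr)$ and $L^c$ have the same rank, $\kappa$ is a bijection onto $L^c$.\\

\emph{Step 4: Comparison with $\Gc(P)$.}
By Step 3 and (F2), $L^c$ is integrable and its identity map integrates to the s.s.c.\ cover $p:\Gc(P)\to\Gr$. The uniqueness in Thm.~\ref{int} gives $p^*\tr=\theta_P$. The map $p$ is an isomorphism exactly when $\Gr$ is s.s.c., and $\Gr$ has the same fibers as $\Gamma_0$.\\

\emph{Step 5: The complete case.}
Suppose that $X-A$ is complete, and let $c=w+\hat a$ with $a=(X\oplus\xi,0)$. The anchor of $c$ projects to $X-A$ under the proper map $\pi$, so it is complete. By (F1) the field $c^\ell$ has a global flow $\Phi_u$. This flow preserves the fibers, and $r\circ\Phi_u=r+u$ by \eqref{star}. Hence
\[
\Gamma_0\times\RR\to\Gamma,\qquad(\gamma,u)\mapsto\Phi_u(\gamma)
\]
is a diffeomorphism, with inverse $\gamma\mapsto(\Phi_{-r(\gamma)}(\gamma),r(\gamma))$. So each fiber of $\Gamma$ is the product of a fiber of $\Gamma_0$ with $\RR$. As $\Gamma$ is s.s.c., so is $\Gamma_0$.
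\end{proof}

\begin{remark}
The descriptions by paths in \cite[Thm.~4.9(3),(4)]{ZZ} follow. A path in an integrable Lie algebroid is the logarithmic derivative of a path in a fiber starting at a unit, and its homotopy class is the endpoint of that path in the s.s.c.\ groupoid \cite{cf}. By Step 3, paths in fibers of $\Gr$ lift to paths in fibers of $J^{-1}(0)$, uniquely up to the circle action. Thus the $\bL_0$-paths are exactly the lifts $\hat a$ of $L^c$-paths $a$, and $p([a])$ is the circle orbit of the $\bL$-homotopy class of $\hat a$. If $J^{-1}(0)$ is s.s.c., it consists of these classes, and two lifts are $\bL$-homotopic if and only if they are $\bL_0$-homotopic.
\end{remark}

\subsection{Prequantizing the groupoid of $P$}\label{spreq}

A \emph{prequantization} of $\Gs(P)$ is a central extension of Lie groupoids $P\times S^1\to K\to\Gs(P)$, together with a multiplicative connection form on the circle bundle $K$ whose curvature is $\omega$ \cite{Cr}. In this subsection $\bL$ need not be integrable or complete.

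\begin{thm}\label{preq}
Let $(P,L)$ be integrable and prequantizable. Then $L^c$ is integrable, and $\Gs(P)$ has a prequantization, unique up to isomorphism. It is $\Gc(P)/\ZZ$ with the form induced by $\theta_P$, where $\ZZ\subset\RR$ acts by the flow of the Reeb field $a_0^\ell$.
\end{thm}

\begin{proof}
\emph{Step 1: A central extension with Lie algebroid $L^c$.}
Pull back the gauge groupoid $(Q\times Q)/S^1$ to $\Gs(P)$. That is, let
\[
K=\{(q,\gamma,q')\in Q\times\Gs(P)\times Q:\ \pi(q)=\bt(\gamma),\ \pi(q')=\bs(\gamma)\}/S^1,
\]
with the diagonal action and the product $[q,\gamma,q'][q',\delta,q'']=[q,\gamma\delta,q'']$. This is a central extension of $\Gs(P)$, the circle acting on $q'$. Its left invariant vector fields are the triples $(0,b^\ell,V)$, where $b=X\oplus\xi$ is a section of $L$ and $V$ is an invariant lift of $X$ to $Q$. Every such $V$ equals $h(b,g)$ for a unique function $g$. By \eqref{lc} and \eqref{hom}, the map $(b,g)\mapsto(0,b^\ell,h(b,g))$ is therefore an isomorphism $L^c\cong\Lie(K)$. Under it $K\to\Gs(P)$ induces the projection $L^c\to L$, and $a_0^\ell$ generates the circle action.\\

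\emph{Step 2: $K=\Gc(P)/\ZZ$.}
Each fiber of $K$ is a circle bundle over a connected and simply connected manifold. So it is connected, and its fundamental group is generated by a circle orbit. By (F2) there is a morphism $\Psi:\Gc(P)\to K$ which is a universal covering on each fiber, and it carries the flow of $a_0^\ell$ to the circle action. The $n$-fold circle orbit lifts to a flow line of duration $n$. Hence the level sets of the surjective local diffeomorphism $\Psi$ are the $\ZZ$-orbits.\\

\emph{Step 3: The connection.}
By \eqref{star}, $\theta_P(a_0^\ell)=1$ and the flow of $a_0^\ell$ preserves $\theta_P$. So $\theta_P$ descends to a multiplicative connection form on $K$. Let $\tau:\Gc(P)\to\Gs(P)$ be $\Psi$ followed by the projection, and let $\eta=d\theta_P-\tau^*\omega$. For every section $a$ of $L^c$ we have $i_{a^\ell}\eta=\bs^*\xi-\bs^*\xi=0$. Since $\eta$ is closed and the fibers are connected, $\eta$ is the pullback by $\bt$ of its restriction to the units. That restriction vanishes by multiplicativity. So the curvature is $\omega$.\\

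\emph{Step 4: Uniqueness.}
Let $(K',\theta')$ be any prequantization. Since $d\theta'$ is the pullback of $\omega$, a vector $Y\in\Lie(K')$ lying over $b\in L$ has $\kappa(Y)=(b,-\theta'(Y))$. So $K'$ is a precontact groupoid of $L^c$, and $a_0^\ell$ generates its circle action. Step 2 applies to $K'$ and gives $K'=\Gc(P)/\ZZ$, and $\theta'$ pulls back to $\theta_P$ by Thm.~\ref{int}.
\end{proof}

\begin{remark}
By Step 2 the kernel of $\tau$ consists of the Reeb orbits through the units. The homotopy sequence of the circle bundle shows that the periods of the orbit through $1_x$ are the integrals of $\omega$ over 2-spheres in the fiber of $\Gs(P)$ at $x$. For prequantizable $P$ this recovers the exact sequence of \cite[Thm.~4.11]{ZZ}. The period criterion given there as a byproduct, for Dirac manifolds that need not admit any $Q$, is not treated here; see \cite{Cr}.
\end{remark}

\subsection{Two examples}

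We now show that item (5) of Thm.~\ref{red} fails without completeness, even for Poisson manifolds.

Let $P$ be a connected open subset of $\RR^3$, with the constant Poisson structure for which $L$ has the commuting frame
\[
\partial_x\oplus dy,\qquad \partial_y\oplus(-dx),\qquad 0\oplus dz .
\]
It is integrated by the restriction to $P$ of the symplectic groupoid $\RR^2\times\RR^2\times T^*\RR$ of $\RR^3$. Take $Q=P\times S^1$ with circle coordinate $u$, and
\[
\sigma=du+x\,dy,\qquad A=\partial_z,\qquad \alpha=0 .
\]
Then $\beta$ is constant on the frame, so $d_L\beta=0$, and \eqref{cond} holds with $\Omega=dx\wedge dy$. The resulting structure $\bL$ has the frame
\begin{equation}\label{frame}
\begin{gathered}
(\partial_x,0)\oplus(dy,0),\qquad(\partial_y-x\partial_u,0)\oplus(-dx,0),\qquad(\partial_u,0)\oplus(dz,0),\\
(\partial_u,0)\oplus(0,-1),\qquad(-\partial_z,1)\oplus(\sigma,0).
\end{gathered}
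\end{equation}

To integrate $\bL$, consider the product $Q\times Q\times\RR$ of the pair groupoid and the additive group. Use the index 1 for the target, 2 for the source, and the coordinate $\lambda$ on $\RR$. The pair
\[
f=e^{z_2-z_1},\qquad \theta=e^{z_2}\big(e^{-z_2}\sigma_2-e^{-z_1}\sigma_1+d\lambda\big)
\]
satisfies \eqref{mult}, because the form in parentheses is multiplicative. For $V$ tangent to the second factor and $c\in\RR$,
\[
\kappa(V+c\,\partial_\lambda)=\big(V,-dz(V)\big)\oplus\big(i_Vd\sigma-dz(V)\sigma-ce^zdz,\;-\sigma(V)-ce^z\big).
\]
So $\kappa$ maps the frame $\partial_x$, $\partial_y-x\partial_u$, $\partial_u-e^{-z}\partial_\lambda$, $\partial_u$, $-\partial_z$ to \eqref{frame}. Thus $\bL$ is integrable, and all the hypotheses of \cite[Thms.~4.2 and 4.9]{ZZ} are met.

By (F2), each fiber of $\Gc(Q)$ is the universal cover $\tilde P\times\RR^2$ of $Q\times\RR$, and $J$ is the pullback of $1-e^{z_2-z_1}$. Over a point with $z=0$, the fibers of $J^{-1}(0)$ and of $\Gr$ are therefore diffeomorphic to
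\[
S\times\RR^2,\qquad\text{where $S\subset\tilde P$ is the preimage of $P\cap\{z=0\}$.}
\]

\begin{ep}\label{line}
Let $P$ be the complement of the $x$-axis. Then $P\cap\{z=0\}$ consists of two half planes, so $S$ is disconnected. Hence $J^{-1}(0)$ and $\Gr$ are not source connected, and $\Gr\not\cong\Gc(P)$.
\end{ep}

\begin{ep}\label{point}
Let $P=\RR^3\setminus\{0\}$. Then $\tilde P=P$ and $S$ is a punctured plane, which is connected but not simply connected. Again $\Gr\not\cong\Gc(P)$, and here it does not help to keep only the components of the units.
\end{ep}

These examples contradict Thm.~4.2(a) and Thm.~4.9(2),(4) of \cite{ZZ}. The gap is in the proof of Thm.~4.9(2), which deforms a path by changing its $w$-component and solving the resulting differential equation on $Q$ up to time $1$. The solution need not exist for that long: in our examples it can run into the deleted set.

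\appendix
\section{Invariant vector fields on precontact groupoids}\label{app}

The formulae below also appear in \cite[App.~A]{ZZ}. We include a direct proof.

\begin{lemma}\label{left}
Let $(\Gamma,\theta,f)$ be a precontact groupoid of $N$. For a section $a$ of $N$, let $a^\ell$ be the left invariant extension of $\kappa^{-1}(a)$. Then \eqref{star} holds, $\kappa$ is an isomorphism of Lie algebroids, and $\bs$ is a forward Jacobi-Dirac map.
\end{lemma}

\begin{proof}
The first two identities in \eqref{star} follow from $\bs(\gamma\delta)=\bs(\delta)$ and the additivity of $r$. For the others, let $Y$ be the value of $a^\ell$ at $1_{\bs\gamma}$ and let $Z\in T_\gamma\Gamma$. At the pair $(\gamma,1_{\bs\gamma})$, the differential of $m$ sends $(0,Y)$ to $a^\ell(\gamma)$ and $(Z,\bs_*Z)$ to $Z$. Evaluating \eqref{mult} on the first vector gives $\theta(a^\ell)=\theta(Y)=-g$. Evaluating its exterior derivative on both vectors gives
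\[
d\theta(a^\ell,Z)=df(Y)\,\theta(Z)+d\theta(Y,\bs_*Z)=-\varphi\,\theta(Z)+\xi(\bs_*Z).
\]

Now put $\varpi=d(e^t\theta)$ and $U_a=a^\ell+dr(a^\ell)\partial_t$ on $\Gamma\times\RR$. By \eqref{star}, the map $\bs\times\mathrm{id}$ relates $U_a$ to the vector part of \eqref{homog}, and pulls back the form part to $i_{U_a}\varpi$. So the pushforward of the graph of $\varpi$ contains the Dirac structure \eqref{homog}. Both are maximal isotropic, hence they are equal, which says that $\bs$ is a forward map.

Finally, given sections $a_1,a_2$, define $c$ by $[a_1^\ell,a_2^\ell]=c^\ell$. Then $[U_{a_1},U_{a_2}]=U_c$, and since $\varpi$ is closed,
\[
i_{U_c}\varpi=\cL_{U_{a_1}}i_{U_{a_2}}\varpi-i_{U_{a_2}}d\,i_{U_{a_1}}\varpi .
\]
Comparing with \eqref{cour}, we get $c=[a_1,a_2]$.
\end{proof}

\end{document}
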